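# A short proof that plane strong connectivity augmentation is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a connected plane oriented graph be made strongly connected by adding at most $k$ arcs, so that it stays plane and oriented? Bessy, Gonçalves, Reinald and Thilikos showed that this can be decided in time $2^{O(k)}n^{O(1)}$. We give a short, elementary proof that treats all faces alike and needs no algorithm for minimum dijoins. It also lowers the best known running time from $2^{O(k)}n^2\log n$ to $2^{O(k)}n\log n$.

## 1. Introduction

A digraph is *oriented* if it has no loops, parallel arcs or opposite arcs. We write *strong* for strongly connected. An *augmentation* of a plane oriented graph $D$ is a set $X$ of new arcs, added to the given drawing, such that $D+X$ is plane, oriented and strong.

**Theorem.** *Given a connected plane oriented graph $D$ on $n$ vertices and an integer $k$, a deterministic algorithm finds an augmentation with at most $k$ arcs, or reports that none exists, in time $2^{O(k)}n\log n$.*

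### Previous work

Bessy, Gonçalves, Reinald and Thilikos [1] introduced the problem and proved it NP-hard. Their main theorem is a $2^{O(k)}n^{O(1)}$ algorithm, stated as $2^{O(k)}n^2\log n$ in the conference version. We know of no other proof. Our comparisons refer to their arXiv version.

Their proof divides face boundaries into "local terminals" and "interval dipaths", and normalises solutions on each using shifts, stacks and supports. It then divides the faces into two kinds. "Alternating" faces are handled by branching. For "simple" faces, a case analysis shows that three arcs per face suffice. A derandomised gadget reduction then leads to Frank's minimum dijoin algorithm [2].

In a related problem there is no planarity constraint, and the new arcs come from a prescribed list. Klinkby, Misra and Saurabh [3] solved it in time $2^{O(k\log k)}n^{O(1)}$. Koana and Kumabe [4] recently obtained $4^kn^{O(1)}$ by a simple argument.

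### What is new

We show that, once the faces used by a suitable optimal solution are known, $O(k)$ further symbols describe it. We guess these symbols by colour coding [5]. This gives a list of pairwise noncrossing arcs, after which planarity can be forgotten. There are three simplifications.

1. **One sliding lemma.** We cut face boundaries into *runs*, in which each vertex reaches the next. When ends of new arcs move within a run, it is enough to preserve one path from its last vertex back to its first. This gives Lemma 5, which replaces the normalisation theory of [1].
2. **One kind of face.** Our descriptions have variable length, and only their total length matters. We therefore need no classification of faces, no separate branching stage, and no bound on the number of arcs in a simple face.
3. **No dijoins.** The last step uses only shortest paths and dynamic programming over subsets. This also yields the better running time.

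Several ideas come from [1]: moving ends along a face, the planarity observations in Lemma 2(b,c) and their use to restrict and gather ends, and guessing the allowed arcs in each face. Lemma 3 is a form of the Euler count used there, which goes back to Guattery and Miller [6]. The last step is the algorithm of [4], which we prove in full in Section 6.

Apart from textbook facts, we use one result without proof.

**Perfect hashing** (Naor, Schulman and Srinivasan [7]). *For $N\ge 2$ and $k\ge1$, one can construct in time $2^{O(k)}N\log N$ a family of $2^{O(k)}\log N$ maps $\{1,\dots,N\}\to\{1,\dots,k\}$ such that every set of at most $k$ elements is mapped injectively by one of them.*

## 2. Links

In Sections 2–4, $D$ is connected, plane, oriented and not strong. We draw it on the sphere, so each face $F$ is an open disc bounded by one closed walk. A *corner* of $F$ is an occurrence of a vertex on this walk, and $|F|$ is the number of corners. A vertex may occur several times.

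Picture $F$ as a round disc whose boundary circle carries one short interval for each corner, in order. When we speak of adjacency or reachability, a corner, or a point in a corner, stands for its vertex.

Two vertices are *compatible* if they are distinct and nonadjacent in $D$. A *link* is a directed chord of one of the discs whose two *ends* are points in compatible corners. A *solution* is a set $X$ of pairwise disjoint links such that $D+X$ is strong. Several ends may lie in one corner. Disjointness depends only on the cyclic order of the ends around each disc.

Every augmentation is a solution. A solution gives a plane digraph, but it might join the same two vertices twice. This is harmless.

**Lemma 1.** *An inclusion-minimal solution $X$ is an augmentation.*

*Proof.* Minimality excludes parallel links. Suppose $X$ has opposite links $uv$ and $vu$, and let $G$ be $D+X$ without these two. In $G$, every vertex reaches $u$ or $v$ and is reached from $u$ or $v$. By minimality, neither of $u,v$ reaches the other in $G$. So the set reachable from $u$ and the set reachable from $v$ partition the vertices. No arc of $G$ leaves either set, contradicting the connectivity of $D$. ∎

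**Lemma 2.** *Let $F$ be a face. In (a) and (b), let $p,q,x,y$ be points in corners of $F$, in this cyclic order.*

- *(a) If the pairs $px$ and $qy$ are both incompatible, they have a vertex in common.*
- *(b) If $py$ and $qx$ are both compatible, then $px$ or $qy$ is compatible.*
- *(c) Two consecutive corners of $F$ have at most one common neighbour among the vertices of $F$.*

*Proof.* (a) The chord $px$ either returns to the vertex it left or can be closed up by an arc of $D$. The same holds for $qy$. If the pairs had no vertex in common, we would obtain two simple closed curves on the sphere that meet only at one crossing. This is impossible.

(b) Suppose not. By (a), we have $p=y$, $q=x$, $p=q$ or $x=y$ as vertices. The first two equalities contradict the hypothesis. Each of the last two turns $px$ into one of the compatible pairs $qx$ and $py$.

(c) Otherwise take $p,q$ in the two corners and $x,y$ at two distinct common neighbours, named so that the cyclic order is $p,q,x,y$. These four vertices are distinct, contradicting (a). ∎

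## 3. There are few runs

A *run* is a sequence of consecutive corners of a face, read in either direction, in which each corner reaches the next in $D$. A *terminal component* is a strong component with no entering arc or with no leaving arc.

**Lemma 3.** *Suppose $D$ has at most $2k$ terminal components. In linear time one can partition the corners of every face into runs so that any $k$ or fewer faces have at most $6k$ runs in total.*

*Proof.* Call an arc *internal* if its ends lie in the same strong component. Walk around a face $F$, skipping internal arcs. Write $+$ for each arc traversed forwards and $-$ for each arc traversed backwards. Let $\sigma(F)$ be the number of sign changes in this cyclic word, and put $\varepsilon(F)=\max(\sigma(F)-2,0)$.

Cut the walk into $\max(\sigma(F),1)\le 2+\varepsilon(F)$ subwalks, none containing both signs. The corners of each subwalk, omitting its last, form a run in one of the two directions. It remains to prove that $\sum_F\varepsilon(F)\le4k$.

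Contract internal non-loop arcs, one at a time, until each strong component is a single vertex. This preserves the faces and their words. Then delete the loops, one at a time. Each deletion merges two faces, cutting their words open and concatenating them. If the old words have $\sigma_1$ and $\sigma_2$ sign changes, the new one has at least $\max(\sigma_1,\sigma_2,\sigma_1+\sigma_2-2)$. So $\sum_F\varepsilon(F)$ does not decrease.

We are left with a connected plane acyclic multidigraph. Say it has $n'\ge2$ vertices, $m'$ arcs and $f'$ faces, and that $\tau\le2k$ of its vertices are sources or sinks. By acyclicity, every face has $\sigma(F)\ge2$. The sign changes occur exactly at the corners whose two arcs both enter or both leave the vertex. There are $2m'$ corners, and each vertex other than a source or sink has at least two corners without a sign change. Euler's formula now gives
$$\sum_F\varepsilon(F)=\sum_F\sigma(F)-2f'\le 2m'-2(n'-\tau)-2f'=2\tau-4<4k. \qquad ∎$$

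## 4. Sliding ends along a run

Fix a run $I$ of a face $F$. Number its corners $1,\dots,m$ from left to right, so that $i$ reaches $j$ in $D$ whenever $i\le j$. For $a\in I$ and a vertex $y$ of $F$, let $\operatorname{next}(a,y)$ be the first corner $c\ge a$ of $I$ that is compatible with $y$, if there is one.

**Lemma 4.** *For each $a\in I$ there is a list of at most five corners of $I$ that contains every value of $\operatorname{next}(a,\cdot)$. It can be computed by $O(1)$ scans of $F$.*

*Proof.* If the value is neither $a$ nor $a+1$, then $y$ is incompatible with both. So $y$ is the vertex at $a$, the vertex at $a+1$, or their common neighbour on $F$, which is unique by Lemma 2(c). List $a$, $a+1$ and the values for these three choices of $y$, omitting any that do not exist. ∎

Call the listed corners, in a fixed order, the *right jumps* from $a$. Define *left jumps* symmetrically.

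A *program* for $I$ controls two pointers, initially $a=1$ and $b=m$. It is a word over twelve instructions:

- move $a$ to its $i$th right jump, for $i=1,\dots,5$;
- move $b$ to its $i$th left jump, for $i=1,\dots,5$;
- output $a$;
- output $b$.

Its output is a multiset of corners of $I$.

**Lemma 5 (sliding lemma).** *By moving ends within $I$, and possibly deleting links with both ends in $I$, any solution $X$ can be turned into a solution with the following property. If it has $q$ ends in $I$, then the multiset of their corners is the output of a program of length $2q$.*

*Proof.* We write the program while modifying $X$. Ends never pass one another, so the links stay disjoint.

Initially all ends in $I$ are *loose*. We will *pin* each surviving end by outputting its final corner, using one jump and one output per end. We maintain that $X$ is a solution and that its ends in $I$ are, from left to right: pinned ends in corners $\le a$, loose ends in corners of $[a,b]$, and pinned ends in corners $\ge b$.

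While loose ends remain, let $u$ and $v$ be the corners of the first and the last of them. Let $G$ consist of $D$ and all links of $X$ that have no loose end. Apply the first case that holds.

**Case 1: $u$ reaches $a$ in $G$.** Let $e$ be the first loose end, and $y$ the other end of its link. Since $u$ is compatible with $y$, the corner $a'=\operatorname{next}(a,y)$ exists and lies in $[a,u]$. All of $[a,u]$ lies in one strong component of $G$, so sliding $e$ to $a'$ keeps $D+X$ strong. Do so, move $a$ to $a'$, and pin $e$.

**Case 2: $b$ reaches $v$ in $G$.** Now $[v,b]$ lies in one strong component of $G$. Proceed symmetrically with the last loose end and the pointer $b$.

**Case 3: neither holds.** Take a directed path from $b$ to $a$ in $D+X$. It uses a link outside $G$, since otherwise $b$ would reach $a$, and hence $v$, in $G$. Let $z$ be the tail of the first such link and $z'$ the head of the last. In $G$, then, $b$ reaches $z$ and $z'$ reaches $a$.

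In $D$, every loose end reaches $v$ and is reached from $u$. As Cases 1 and 2 fail, neither $z$ nor $z'$ is loose. So the other ends of these two links are loose.

Delete all links with two loose ends. Suppose that we then move all remaining loose ends into a single corner $w\in[a,b]$. The resulting digraph contains the walk
$$b\rightsquigarrow z\to w\to z'\rightsquigarrow a,$$
so all of $[a,b]$ lies in one strong component. Every moved or deleted link can therefore be replaced by a walk, and the digraph is strong. It remains to find a corner $w$ at which all the links keep compatible ends.

Let $e_1,\dots,e_j$ be the remaining loose ends from left to right, and let $y_i$ be the other end of the link at $e_i$. Put
$$w_0=a,\qquad w_i=\operatorname{next}(w_{i-1},y_i).$$
We show by induction that $w_i$ exists and is not beyond the original corner of $e_i$, and that $e_1,\dots,e_i$ can all be placed in $w_i$ with their links keeping compatible ends.

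Suppose $e_1,\dots,e_{i-1}$ have been placed in $w_{i-1}$. The end $e_i$ lies in a corner $\ge w_{i-1}$ compatible with $y_i$. So $w_i$ exists, and we can slide $e_i$ back to it. If $w_i=w_{i-1}$, the step is complete.

Otherwise $w_{i-1}$ is incompatible with $y_i$. Let $g<i$. The points $e_g,e_i,y_i,y_g$ occur in this cyclic order, because the loose ends are consecutive and the links are disjoint. The pairs $e_gy_g$ and $e_iy_i$ are compatible, and $e_gy_i$ is not. By Lemma 2(b), $e_iy_g$ is compatible. Thus $w_i$ is compatible with every $y_g$ with $g<i$, and we can slide $e_1,\dots,e_{i-1}$ forward to $w_i$. This completes the induction.

Take $w=w_j$. Move $a$ there by $j$ jumps, and pin all the loose ends by $j$ outputs. ∎

## 5. The algorithm

We need the following statement, which does not involve planarity. It is proved in Section 6.

**Lemma 6** (after Koana and Kumabe [4]). *Let $D=(V,A)$ be a digraph with $\tau$ terminal components, and let $L$ be a list of further arcs on $V$. In time $2^{O(\tau)}(|V|+|A|+|L|)$ one can find a smallest $Y\subseteq L$ such that $D+Y$ is strong, or report that there is none.*

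*Proof of the Theorem.* If $D$ is strong, return the empty set. Otherwise every terminal component must contain an end of a new arc, so reject if there are more than $2k$ of them. Compute the runs of Lemma 3. In each face, fix an order of the runs and a starting corner.

**Codes.** A *code* for a face $F$ with $r$ runs is a word
$$P_1\,\#\,P_2\,\#\cdots P_r\,\#\,B,$$
where the $P_i$ are programs and $B$ is a balanced word of brackets. The alphabet has 15 symbols.

To *decode* the word in $F$, execute each $P_i$ on the $i$th run, placing a new point in the indicated corner for each output. Label these points with the brackets of $B$, in order around $F$ from the starting corner. Join matching brackets by chords. These chords are pairwise disjoint.

Decoding fails if the word is malformed, a jump does not exist, the numbers of points and brackets differ, or a chord has incompatible ends. In that case the result is the empty set.

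**Main loop.** Construct a perfect hash family of maps from the faces to $\{1,\dots,k\}$. For every map $h$ in the family, and every tuple $(W_1,\dots,W_k)$ of words of total length at most $12k$, do the following.

1. In every face $F$, decode $W_{h(F)}$. Let $L$ consist of both orientations of all the chords obtained.
2. Apply Lemma 6 to $D$ and $L$. If it finds a set $Y$ with $|Y|\le k$, return $Y$.

If nothing is returned, reject.

**Soundness.** The links of $L$ are pairwise disjoint when the two orientations of each chord are drawn side by side. So a returned set $Y$ is an inclusion-minimal solution. By Lemma 1 it is an augmentation.

**Completeness.** Suppose there is an augmentation with at most $k$ arcs. Apply Lemma 5 to every run in turn, and call the resulting solution $X$. Treating one run does not affect the ends in other runs, so the conclusion of Lemma 5 holds for all runs at once.

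Disjoint chords of a disc are determined by their ends and a bracket word. So if a face has $r$ runs and contains $j$ links of $X$, the chords of these links have a code of length $4j+r+2j$. At most $k$ faces contain links of $X$. By Lemma 3, their codes have total length at most $6k+6k=12k$.

Some map $h$ is injective on these faces. For this $h$, some tuple has the code of each such face $F$ in position $h(F)$. In that iteration $X\subseteq L$, so step 2 succeeds.

**Running time.** Writing a separator after each word, and padding with separators, shows that there are at most $16^{13k}$ tuples. There are $O(n)$ faces, so there are $2^{O(k)}\log n$ iterations.

Adjacency in $D$ can be tested in constant time after linear preprocessing: repeatedly remove a vertex of degree at most five and store its remaining neighbours. A jump in $F$ therefore takes time $O(|F|)$. Since $\sum_F|F|=O(n)$, step 1 takes time $O(kn)$ and gives $|L|=O(kn)$. Step 2 takes time $2^{O(k)}n$. The total is $2^{O(k)}n\log n$. ∎

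## 6. Proof of Lemma 6

We follow [4], which combines Mader's directed splitting theorem [8] with a dynamic program from [9]. We prove the easy case of Mader's theorem that is needed.

Assume that $D+L$ is strong, as otherwise there is no $Y$. Let $\mathrm{OPT}$ be the least size of a feasible $Y$. Let $T$ contain one vertex from each terminal component. In $D$, every vertex reaches $T$ and is reached from $T$.

Let $d(x,y)$ be the least number of arcs of $L$ on a directed path from $x$ to $y$ in $D+L$. For nonempty $U\subseteq V$, let $\mu(U)$ be the least cost of a strong multidigraph with vertex set $U$, where any arc $xy$ may be used at cost $d(x,y)$. We claim that $\mu(T)=\mathrm{OPT}$.

Expand each arc of an optimal multidigraph on $T$ into a shortest path. This uses at most $\mu(T)$ arcs of $L$. They put $T$, and hence all of $V$, into one strong component. So $\mathrm{OPT}\le\mu(T)$. Also $\mu(V)\le\mathrm{OPT}$, because $D+Y$ costs at most $|Y|$. It therefore suffices to show that
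$$\mu(U\setminus\{v\})\le\mu(U)\qquad\text{whenever } T\subseteq U \text{ and } v\in U\setminus T.$$

Take an optimal loopless multidigraph $H$ on $U$. There are $s,t\in T$ with $d(s,v)=d(v,t)=0$. Add copies of $sv$ or $vt$, at no cost, until $v$ has equal indegree and outdegree. Pair the arcs entering $v$ with the arcs leaving it. Replace each pair $xv,vy$ by a *shortcut* $xy$, possibly a loop, and delete $v$. By the triangle inequality, the cost does not increase.

Choose the pairing that gives the fewest strong components, and suppose there is more than one. Take a source component $C$ and a different sink component $C'$. Since $H$ is strong, one of its arcs enters $C$, and this arc must come from $v$. So $C$ contains the head of a shortcut $xy$ and, being a source, its tail too. Likewise $C'$ contains a shortcut $x'y'$.

Change the pairing to give $xy'$ and $x'y$ instead. Simple paths from $y$ to $x$ in $C$ and from $y'$ to $x'$ in $C'$ survive the change, so $x,y',x',y$ lie on a closed walk. No reachability is lost, and $C$ and $C'$ merge. This contradicts the choice of pairing and proves the claim.

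It remains to compute $\mu(T)$. The distances within $T$ come from $\tau$ shortest-path searches with arc lengths 0 and 1, each taking linear time. We have $\mu(U)=0$ when $|U|=1$, and otherwise
$$\mu(U)=\min_{\emptyset\ne W\subsetneq U}\bigl(\mu(W)+\lambda(W,U\setminus W)\bigr).$$
Here $\lambda(W,S)$ is the least cost of an *ear*: a sequence of vertices that starts in $W$, lists each element of $S$ once, and ends in $W$. The recurrence holds for two reasons. Adding an ear preserves strong connectivity. Conversely, every strong digraph has a spanning subgraph grown from one vertex by ears that each add new vertices.

All values of $\lambda$ within $T$ are computed in time $2^{O(\tau)}$ by the Held–Karp dynamic program [10], whose states are the first vertex, the visited set and the last vertex. The recurrence then gives an optimal multidigraph on $T$ with at most $2\tau$ arcs. Expanding these arcs into shortest paths gives $Y$. ∎
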